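\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ones}{ones}

\begin{document}

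\title{Flagged lifts and diagonal quasisymmetric coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Aval, Bergeron and Bergeron on the Hilbert series of the polynomial ring in two sets of $n$ variables modulo the diagonally quasisymmetric polynomials. Its predictions for the top degree are correct. Its recursion gives the wrong dimension for $n=6$, and for all large $n$ in every bidegree $(a,b)$ with $a,b\ge2$. Our main tool is a lift of the monomial basis of diagonally quasisymmetric polynomials to a basis of the polynomial ring, built from flagged fillings of weak composition diagrams. For any number $d$ of sets of variables, we determine which irreducible $\GL_d$-modules occur in the quotient. We give a closed formula for each multiplicity, and find the exact value of $n$ from which it holds. We deduce the full Hilbert series of the quasisymmetric coinvariants of superspace.
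\end{abstract}

\maketitle

\section{Introduction}

The quotient of $\QQ[x_1,\ldots,x_n]$ by the symmetric polynomials without constant term has dimension $n!$. With two sets of variables, permuted simultaneously, one obtains the \emph{diagonal coinvariant ring}, which has dimension $(n+1)^{n-1}$ by a theorem of Haiman \cite{Hai02}. Both constructions make sense with the \emph{quasisymmetric polynomials} of \cite{Ges84} in place of the symmetric ones. For one set of variables, Aval, F.~Bergeron and N.~Bergeron \cite{ABB04} proved that the quotient has dimension $\Cat_n=\frac1{n+1}\binom{2n}{n}$. Nadeau, Spink and Tewari \cite{NST24} have since developed a theory of divided differences for this quotient, and the case of one set of anticommuting variables was solved in \cite{BCSZ23}.

Much less is known for several sets of variables. Let $R_n$ be the polynomial ring in $d$ sets of $n$ variables, and let $\C_n$ be its quotient by the ideal generated by the \emph{diagonally quasisymmetric polynomials} without constant term. For $d=2$, write $h_n(a,b)$ for the dimension of $\C_n$ in bidegree $(a,b)$. Aval, Bergeron and Bergeron arranged these numbers in a \emph{Hilbert matrix} and proposed a rule for its entries. Indexed by bidegree, the rule is the following.

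\begin{conjecture}[\cite{ABB05}]\label{conj:ABB}
For $n\ge1$ we have $h_n(a,b)=g_n(a,b)$, where
\[
g_n(a,b)=\begin{cases}
0&\text{if } a+b\ge n,\\
\Cat_{n-1}&\text{if } a+b=n-1,\\
\sum_{a'\le a,\ b'\le b}\,g_{n-1}(a',b')&\text{if } a+b\le n-2.
\end{cases}
\]
\end{conjecture}

The case $b=0$ is contained in \cite{ABB04}. The strongest further result we know of is due to Li \cite{Li17}, who constructed a basis for the analogous quotient in infinitely many variables and computed the case $b=1$.

Our approach is in the spirit of the program of \emph{lifting} bases of quasisymmetric functions to bases of the polynomial ring \cite{AS17,MS21}. Mason and Searles \cite{MS21} lift the dual immaculate functions by passing to fillings of weak composition diagrams and bounding the entries of each row. They control these bounds with a greedy recursion, which may fail, and with an insertion algorithm. We give a similar construction in $R_n$, whose monomials are themselves fillings of weak composition diagrams. We impose an arbitrary lower bound on each row, and update the list of bounds greedily as the rows are inserted. The outcome is a lift of the monomial basis $\{M_w\}$ of the diagonally quasisymmetric polynomials.

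\begin{theorem}\label{thm:lift}
The products $M_w\,x^T$ form a basis of $R_n$, where $T$ ranges over the \emph{admissible fillings} with $n$ rows (Definition~\ref{def:adm}) and $w$ ranges over the vector compositions that \emph{fit} (Definition~\ref{def:flag}) the \emph{residual flag} of $T$.
\end{theorem}

The group $\GL_d$ acts on $\C_n$. Let $m_\lambda(n)$ be the multiplicity of the irreducible module indexed by a partition $\lambda$. It does not depend on $d$ once $d\ge\ell(\lambda)$. Our lift shows that $R_n$ is free over the diagonally quasisymmetric functions in a range of degrees, and this gives a formula for $m_\lambda(n)$.

\begin{theorem}\label{thm:stable}
Let $\lambda$ be a nonempty partition. For all $n\ge2|\lambda|-\lambda_1$,
\[
m_\lambda(n)=2s_\lambda(1^n)-s_\lambda(1^{n+1}).
\]
For $n=2|\lambda|-\lambda_1-1$, the left side is strictly larger than the right side.
\end{theorem}

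We also find all the irreducible constituents of $\C_n$, for every $n$.

\begin{theorem}\label{thm:support}
We have $m_\lambda(n)>0$ if and only if $n\ge|\lambda|+\ell(\lambda)$.
\end{theorem}

Together these results decide each of the three clauses of Conjecture~\ref{conj:ABB}.

\begin{theorem}\label{thm:ABB}
Let $n\ge1$ and $a\ge b\ge0$.
\begin{enumerate}
\item If $a+b\ge n$ then $h_n(a,b)=0$. If $a+b=n-1$ then $h_n(a,b)=\Cat_{n-1}$.
\item If $n\ge a+2b$ then
\[
h_n(a,b)=2\binom{n+a-1}{a}\binom{n+b-1}{b}-\binom{n+a}{a}\binom{n+b}{b}.
\]
\item If $b\le1$ then $h_n(a,b)=g_n(a,b)$. If $b\ge2$ and $n\ge a+2b$ then $h_n(a,b)<g_n(a,b)$.
\end{enumerate}
In particular Conjecture~\ref{conj:ABB} is false: $h_6(2,2)=98$, whereas $g_6(2,2)=103$.
\end{theorem}

Theorems~\ref{thm:stable} and~\ref{thm:support} give $m_\lambda(n)$ for all $n$ when $\lambda$ is a hook. Hence they also give the Hilbert series for one commuting and one anticommuting set of variables (Corollary~\ref{cor:super}), a quasisymmetric counterpart of the theorem of Rhoades and Wilson \cite{RW24}. We do not obtain every multiplicity: for $|\lambda|+\ell(\lambda)\le n<2|\lambda|-\lambda_1$ we show that $m_\lambda(n)$ is positive but do not find its value. For $d=2$, the first such case is $\lambda=(3,3)$ with $n=8$.

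\subsection{Organization}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:lift} we define flags and admissible fillings and prove Theorem~\ref{thm:lift}. Section~\ref{sec:free} derives the formula in Theorem~\ref{thm:stable}, Section~\ref{sec:support} proves Theorem~\ref{thm:support}, and Section~\ref{sec:sharp} completes the proof of Theorem~\ref{thm:stable}. In Section~\ref{sec:ABB} we prove Theorem~\ref{thm:ABB} and treat superspace.

\section{Background on diagonally quasisymmetric functions}\label{sec:background}

We refer to \cite[Chapter 7]{Sta99} for Schur functions and polynomial representations of $\GL_d$. Let $W$ be a $\QQ$-vector space with basis $y_1,\ldots,y_d$. Let $A=\Sym W=\QQ[y_1,\ldots,y_d]$ and $\m=(y_1,\ldots,y_d)$. We identify $R_n$ with $A^{\otimes n}$, so $R_0=\QQ$. For $f\in A$, let $f[i]$ be the copy of $f$ in the $i$th tensor factor, and put $x_{c,i}=y_c[i]$. These rings are multigraded, and in Hilbert series $q_c$ records the degree in $y_c$.

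A \emph{vector composition} is a finite sequence $w=(f_1,\ldots,f_k)$ of nonconstant monomials of $A$. Put
\[
M_w=\sum_{i_1<\cdots<i_k}f_1[i_1]\cdots f_k[i_k].
\]
When the indices range over all positive integers, the $M_w$ form a basis of the algebra $\Q$ of \emph{diagonally quasisymmetric functions}. Let $\Q^+$ be the span of the $M_w$ with $w$ nonempty. Restricting the indices to $1,\ldots,n$ gives a homomorphism $\Q\to R_n$, and we define
\[
J_n=\Q^+R_n,\qquad \C_n=R_n/J_n.
\]
With $H=\prod_c(1-q_c)^{-1}$, we have
\begin{equation}\label{eq:hilb}
\Hilb(R_n)=H^n=\sum_\lambda s_\lambda(1^n)s_\lambda(q),\qquad
\Hilb(\Q)=\sum_{k\ge0}(H-1)^k=\frac1{2-H}.
\end{equation}

Splitting the indices into two consecutive groups shows that the deconcatenation map
\begin{equation}\label{eq:coproduct}
M_w\longmapsto\sum_{w=w'w''}M_{w'}\otimes M_{w''}
\end{equation}
is an algebra homomorphism. For $\Q$-modules $L$ and $L'$, let $L*L'$ denote $L\otimes_\QQ L'$ with $\Q$ acting through \eqref{eq:coproduct}. This product is associative, and exact in each argument. Every $A$-module is a $\Q$-module through $\Q\to R_1=A$, and $R_n=A^{*n}$. We call $L$ \emph{trivial} if $\Q^+L=0$. In that case $\Q$ acts on $L*L'$ and on $L'*L$ through $L'$ alone, so a trivial factor may be moved freely within a product.

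Finally we explain why $m_\lambda(n)$ is independent of $d$. The degree $k$ part of $R_n$ is
\[
\Sym^k(\QQ^n\otimes W)=\big((\QQ^n)^{\otimes k}\otimes W^{\otimes k}\big)_{S_k},
\]
and $(\QQ^n)^{\otimes k}$ is the multilinear part of $R_n$ for $d=k$. The degree $k$ part of $J_n$ is spanned by the results of substituting elements of $W$ into multilinear products of an $M_w\in\Q^+$ and a monomial. So if $U_k$ is the multilinear part of $\C_n$ for $d=k$, then
\begin{equation}\label{eq:functor}
(\C_n)_k=(U_k\otimes W^{\otimes k})_{S_k}=\bigoplus_{\lambda\vdash k}(\Sch_\lambda W)^{\oplus m_\lambda(n)}.
\end{equation}
Here $\Sch_\lambda$ is the Schur functor, and $m_\lambda(n)$ is the multiplicity in $U_k$ of the Specht module indexed by $\lambda$.

\section{Flagged fillings lift the monomial basis}\label{sec:lift}

In this section we prove Theorem~\ref{thm:lift}. The induction forces us to bound the rows of our fillings, so we work with bounds from the start. For $1\le c\le d$ let $A_c=A/(y_1,\ldots,y_{c-1})$. For a nonconstant monomial $f$, let $\min f$ be the least $c$ such that $y_c$ divides $f$.

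\subsection{Flags}

\begin{definition}\label{def:flag}
A \emph{flag} is a finite sequence $S=(c_1,\ldots,c_n)$ of elements of $\{1,\ldots,d\}$. It may be empty and need not be monotone. Put $R(S)=A_{c_1}*\cdots*A_{c_n}$, and let $\Q(S)$ and $M_w(S)$ be the images of $\Q$ and $M_w$ in $R(S)$. A vector composition $(f_1,\ldots,f_k)$ \emph{fits} $S$ if there are indices $i_1<\cdots<i_k$ with $\min f_j\ge c_{i_j}$ for every $j$.
\end{definition}

Thus $R_n=R(1^n)$, and $M_w(S)\neq0$ exactly when $w$ fits $S$. Distinct $M_w(S)$ have no monomial in common, so the nonzero ones form a basis of $\Q(S)$.

For $1\le e\le d$, let $i$ be the largest index with $c_i\le e$, and define
\[
S\setminus e=(c_1,\ldots,c_{i-1}).
\]
If there is no such index, $S\setminus e$ is undefined. By placing the last part of a vector composition as far to the right as possible, we see that
\begin{equation}\label{eq:greedy}
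wf\text{ fits }S\iff S\setminus\min f\text{ is defined and }w\text{ fits }S\setminus\min f.
\end{equation}
Here $wf$ is $w$ with the part $f$ appended. Similarly, $Sc$ is $S$ with $c$ appended.

For $d=1$, the next lemma is a form of the quasisymmetric divided difference of \cite{NST24}.

\begin{lemma}\label{lem:step}
Let $S$ be a flag and $1\le c\le d$. There are multigraded $\Q$-submodules
\[
\Q(Sc)=N_{c-1}\subseteq N_c\subseteq\cdots\subseteq N_d=\Q(S)*A_c
\]
with the following property for $c\le e\le d$. If $S\setminus e$ is undefined, then $N_e=N_{e-1}$. Otherwise there is an isomorphism of $\Q$-modules $N_e/N_{e-1}\cong\Q(S\setminus e)*A_e$ that sends $1\otimes y_eg$ to $1\otimes g$ for each monomial $g$ of $A_e$.
\end{lemma}

\begin{proof}
The submodule $\Q(S)*A_c$ of $R(Sc)$ contains $1$, so it contains $\Q(Sc)$. It has the basis $M_w(S)\otimes f$, where $w$ fits $S$ and $f$ is a monomial of $A_c$. By \eqref{eq:coproduct},
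\begin{equation}\label{eq:last}
M_{wf}(Sc)=M_{wf}(S)\otimes1+M_w(S)\otimes f.
\end{equation}
Let $\n_e$ be the ideal $(y_c,\ldots,y_e)$ of $A_c$, with $\n_{c-1}=0$, and put $N_e=\Q(Sc)+\Q(S)*\n_e$. By \eqref{eq:last}, $N_d$ is the whole module.

An element $\sum_v\gamma_vM_v(Sc)$ lies in $\Q(S)*\n_d$ if and only if $\gamma_v=0$ for every $v$ that fits $S$. By \eqref{eq:last}, the intersection $\Q(Sc)\cap(\Q(S)*\n_d)$ is therefore spanned by the basis vectors $M_w(S)\otimes f$ for which $f\ne1$ and $wf$ does not fit $S$. It follows that $N_e/N_{e-1}$ has as a basis the classes of the $M_w(S)\otimes f$ for which $\min f=e$ and $wf$ fits $S$. By \eqref{eq:greedy}, there are none if $S\setminus e$ is undefined.

Suppose $S\setminus e$ is defined. Multiplication by $y_e$ is an isomorphism of $A$-modules $A_e\to\n_e/\n_{e-1}$, so it induces a $\Q$-linear surjection $\Q(S)*A_e\to N_e/N_{e-1}$. By the previous paragraph and \eqref{eq:greedy}, its kernel is spanned by the $M_w(S)\otimes g$ for which $w$ does not fit $S\setminus e$. This is also the kernel of the restriction map $\Q(S)*A_e\to\Q(S\setminus e)*A_e$.
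\end{proof}

\subsection{Admissible fillings}

\begin{definition}\label{def:adm}
Let $S=(c_1,\ldots,c_n)$ be a flag. An \emph{$S$-filling} $T$ is a filling of a weak composition diagram with $n$ rows by elements of $\{1,\ldots,d\}$ such that
\begin{enumerate}
\item[(F1)] each row weakly increases from left to right;
\item[(F2)] every entry of row $i$ is at least $c_i$.
\end{enumerate}
Let $x^T$ be the product of the variables $x_{e,i}$, one for each entry $e$ of each row $i$. The $x^T$ are exactly the monomials of $R(S)$.

Starting from the empty flag, we \emph{insert} rows $1,\ldots,n$ in turn. Suppose the current flag is $S'$ and row $i$ is $e_1\le\cdots\le e_r$. Form $S'\setminus e_1\setminus\cdots\setminus e_r$, working from left to right, and then append $e_r$. If the row is empty, append $c_i$ instead. We call $T$ \emph{admissible} if every step is defined. The final flag is then the \emph{residual flag} $\res(T)$. When $S$ is not mentioned, it is $(1^n)$.
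\end{definition}

With $c_i=i$, condition (F2) is the row bound on the semistandard immaculate fillings of \cite{MS21}.

\begin{ex}
Let $d=2$ and $n=6$. The filling with $x^T=x_{2,2}\,x_{1,4}\,x_{1,6}\,x_{2,6}$ is inserted as follows.
\[
\begin{array}{l|cccccc}
\text{row}&1&2&3&4&5&6\\ \hline
\text{entries}&&2&&1&&1\ 2\\
\text{flag after insertion}&(1)&(2)&(2,1)&(2,1)&(2,1,1)&(2,2)
\end{array}
\]
So $T$ is admissible and $\res(T)=(2,2)$. The filling with $x^T=x_{2,2}\,x_{1,3}$ is not admissible, because $(2)\setminus1$ is undefined.
\end{ex}

\begin{proposition}\label{prop:filtration}
For every flag $S$, the $\Q$-module $R(S)$ has a finite multigraded filtration whose subquotients are indexed by the admissible $S$-fillings. The subquotient indexed by $T$ is isomorphic to $\Q(\res(T))$, with the class of $x^T$ corresponding to $1$.
\end{proposition}

\begin{proof}
We first treat one row. We claim that $\Q(S')*A_c$ has a finite filtration indexed by the rows $e_1\le\cdots\le e_r$ with lower bound $c$ that can be inserted into $S'$. The subquotient for such a row is $\Q(S'')$, where $S''$ is the result of the insertion, and $1\otimes y_{e_1}\cdots y_{e_r}$ corresponds to $1$.

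We prove the claim by induction on the length of $S'$, using Lemma~\ref{lem:step}. The submodule $\Q(S'c)$ accounts for the empty row. Each other nonzero subquotient in the lemma is $\Q(S'\setminus e)*A_e$ for some $e\ge c$, and $S'\setminus e$ is shorter than $S'$. By induction it is filtered by the rows with lower bound $e$ that can be inserted into $S'\setminus e$. Prepending $e$ turns these into the rows beginning with $e$ that can be inserted into $S'$, and does not change the resulting flag. The claim follows.

Now induct on the length of $S$, the empty flag being trivial. Applying the exact functor $(-)*A_c$ to the filtration of $R(S)$ gives a filtration of $R(Sc)$ with subquotients $\Q(\res(T))*A_c$. Refine each of these using the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Take $S=(1^n)$ in Proposition~\ref{prop:filtration}. The subquotient indexed by $T$ has as a basis the classes of the $M_wx^T$ with $w$ fitting $\res(T)$.
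\end{proof}

The empty filling has residual flag $(1^n)$, so this basis contains the monomial basis of $\Q(1^n)$.

\section{The polynomial ring is free in a range of degrees}\label{sec:free}

Define the \emph{cost} of a multidegree $\alpha$ by
\[
\cost(\alpha)=\alpha_1+2(\alpha_2+\cdots+\alpha_d).
\]
For a partition, $\cost(\lambda)=2|\lambda|-\lambda_1$. The cost of a homogeneous element is that of its multidegree. We write $P\equiv_NP'$ if two power series in $q_1,\ldots,q_d$ agree on all monomials of cost at most $N$. Let $\ones(S)$ be the number of entries of a flag $S$ equal to $1$.

\begin{lemma}\label{lem:ones}
If $T$ is an admissible $S$-filling, then $\cost(x^T)+\ones(\res(T))\ge\ones(S)$.
\end{lemma}

\begin{proof}
In passing from $S'$ to $S'\setminus e$, all deleted entries but one exceed $e$. So each entry of $T$ deletes at most one $1$. Each row with lower bound $1$ appends a $1$, unless it contains an entry greater than $1$. Finally, $\cost(x^T)$ is the number of entries of $T$ plus the number of entries greater than $1$.
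\end{proof}

\begin{lemma}\label{lem:free}
Let $L$ be a multigraded $\Q$-module with a finite multigraded filtration whose $j$th subquotient is $\Q(S_j)$, with a homogeneous element $v_j\in L$ corresponding to $1$. Suppose $\cost(v_j)+\ones(S_j)\ge N$ for all $j$. Then in each multidegree of cost at most $N$, the $v_j$ of that multidegree form a basis of $L/\Q^+L$, and
\[
\Hilb(L/\Q^+L)\equiv_N(2-H)\Hilb(L).
\]
\end{lemma}

\begin{proof}
The elements $M_wv_j$ with $w$ fitting $S_j$ form a basis of $L$. If $\cost(M_w)+\cost(v_j)\le N$, then $w$ has at most $\ones(S_j)$ parts, and so it fits $S_j$. Hence the surjection onto $L$ from the free $\Q$-module on the $v_j$ is bijective in multidegrees of cost at most $N$. It remains so after reduction modulo $\Q^+$. Now use \eqref{eq:hilb}.
\end{proof}

\begin{lemma}\label{lem:schur}
If $P$ and $P'$ are symmetric and $P\equiv_NP'$, then $s_\lambda$ has the same coefficient in $P$ and $P'$ whenever $\cost(\lambda)\le N$.
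\end{lemma}

\begin{proof}
In a given degree, let $\mu$ be lexicographically largest with $s_\mu$ occurring in $P-P'$. Then $q^\mu$ occurs in $P-P'$, so $\cost(\mu)>N$. Any other $s_\lambda$ occurring in that degree has $\lambda_1\le\mu_1$, so $\cost(\lambda)>N$ too.
\end{proof}

Applying these three lemmas to the filtration of Proposition~\ref{prop:filtration}, with $S=(1^n)$ and $N=n$, gives the following.

\begin{proposition}\label{prop:stable}
In each multidegree of cost at most $n$, the monomials $x^T$ with $T$ admissible form a basis of $\C_n$. Moreover $\Hilb(\C_n)\equiv_n2H^n-H^{n+1}$, and $m_\lambda(n)=2s_\lambda(1^n)-s_\lambda(1^{n+1})$ whenever $\cost(\lambda)\le n$.\qed
\end{proposition}

In particular,
\begin{equation}\label{eq:catalan}
m_{(k)}(k+1)=2\binom{2k}{k}-\binom{2k+1}{k}=\Cat_k.
\end{equation}

\section{The irreducible constituents of the coinvariant ring}\label{sec:support}

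We prove Theorem~\ref{thm:support} by placing $J_n$ in a family of ideals suited to induction. For $f_1,\ldots,f_j\in\m$ put
\[
E_r(f_1,\ldots,f_j)=\sum_{1\le i_1\le\cdots\le i_j\le r}f_1[i_1]\cdots f_j[i_j]\in R_r,
\]
with $E_r()=1$. For $p\ge0$, let $I(r,p)$ be the ideal of $R_r$ generated by these sums with $j>p$, and let $\C(r,p)=R_r/I(r,p)$. For a vector composition $w$, the sum $E_r(w)$ equals $M_w$ plus terms $M_v$ of the same degree with $v$ shorter than $w$. Hence $I(r,0)=J_r$.

Writing $R_r=A\otimes R_{r-1}$, we have
\begin{equation}\label{eq:split}
E_r(f_1,\ldots,f_j)=\sum_{i=0}^jf_1\cdots f_i\otimes E_{r-1}(f_{i+1},\ldots,f_j).
\end{equation}
Consequently
\[
1\otimes E_{r-1}(f_1,\ldots,f_j)=E_r(f_1,\ldots,f_j)-f_1[1]\,E_r(f_2,\ldots,f_j),
\]
a recursion of the kind used in \cite{ABB04}. It shows that
\begin{equation}\label{eq:shift}
1\otimes I(r-1,p+1)\subseteq I(r,p).
\end{equation}

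Say that a polynomial $\GL(W)$-module \emph{has at most $c$ rows} if each of its constituents $\Sch_\lambda W$ has $\ell(\lambda)\le c$. Tensoring with $\Sym^aW$ can add a row. The next lemma gives a condition under which it does not.

\begin{lemma}\label{lem:rows}
Let $0<a<k$, and let $\psi:W^{\otimes(k-a)}\to Y$ and $\rho:W^{\otimes a}\otimes Y\to X$ be maps of polynomial $\GL(W)$-modules. Suppose $Y$ has at most $c$ rows and $\varphi=\rho\circ(1\otimes\psi)$ is symmetric in its first $a+1$ arguments. Then the image of $\varphi$ has at most $c$ rows.
\end{lemma}

\begin{proof}
For a set $B$ of $c+1$ tensor positions, let $\varepsilon_B$ be the antisymmetrizer on $B$. By Schur--Weyl duality, the images of the $\varepsilon_B$ span the sum of the isotypic components with more than $c$ rows. So it suffices to show that $\varphi\varepsilon_B=0$.

This is clear if $B$ contains two of the first $a+1$ positions. Otherwise, after a transposition of these positions, we may assume that $B$ contains none of the first $a$. Then $\psi\varepsilon_B=0$, because $Y$ has at most $c$ rows.
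\end{proof}

\begin{proposition}\label{prop:bound}
Every constituent $\Sch_\lambda W$ of $\C(r,p)$ satisfies $|\lambda|+\ell(\lambda)\le r+p$.
\end{proposition}

\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Put $I=I(r,p)$. Let $F_a\subseteq R_r$ consist of the elements of degree at most $a$ in the first tensor factor, and let $G_a=(F_a+I)/(F_{a-1}+I)$. It suffices to prove the bound for each $G_a$. Note that $G_a$ is a quotient of $\Sym^aW\otimes R_{r-1}$, compatibly with the actions of $\GL(W)$ and $R_{r-1}$.

By \eqref{eq:shift}, $G_0$ is a quotient of $\C(r-1,p+1)$, and induction applies. For $u_1,\ldots,u_a\in W$ we have $E_r(u_1,\ldots,u_a)\equiv u_1\cdots u_a\otimes1$ modulo $F_{a-1}$. So $G_a=0$ for $a>p$.

Now let $1\le a\le p$ and put $j=p+1-a\ge1$. For $t\ge1$ and $g_1,\ldots,g_t\in\m$, equation \eqref{eq:split} gives
\begin{multline}\label{eq:lead}
E_r(u_1,\ldots,u_a,g_1,\ldots,g_t)-E_r(u_1,\ldots,u_{a-1},u_ag_1,g_2,\ldots,g_t)\\
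\equiv u_1\cdots u_a\otimes E_{r-1}(g_1,\ldots,g_t)\pmod{F_{a-1}},
\end{multline}
since the terms with $g_1$ in the first tensor factor cancel. This has two consequences.
\begin{enumerate}
\item[(i)] If $t>j$, both sums on the left lie in $I$. So $G_a$ is a quotient of $\Sym^aW\otimes\C(r-1,j)$.
\item[(ii)] If $t=j$, the first sum lies in $I$, and the second depends on $u_a$ and $g_1$ only through their product. So the class of $u_1\cdots u_a\otimes E_{r-1}(g_1,\ldots,g_j)$ in $G_a$ is unchanged when $u_a$ is exchanged with a linear factor of $g_1$.
\end{enumerate}

Let $Y=I(r-1,j-1)/I(r-1,j)\subseteq\C(r-1,j)$, and let $X$ be the image of $\Sym^aW\otimes Y$ in $G_a$. Then $G_a/X$ is a quotient of $\Sym^aW\otimes\C(r-1,j-1)$. By induction and the Pieri rule, its constituents satisfy
\[
|\lambda|+\ell(\lambda)\le(r-1)+(j-1)+a+1=r+p.
\]

It remains to treat $X$. Fix a total degree $k$ with $X_k\ne0$. Since $Y$ vanishes in degree zero, $k>a$. By induction, $Y_{k-a}$ has at most $c$ rows, where
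\[
c=(r-1)+j-(k-a)=r+p-k.
\]
The space $Y_{k-a}$ is spanned by the classes of products $E_{r-1}(g_1,\ldots,g_j)\,h$ with $g_1,\ldots,g_j$ and $h$ monomials. It is therefore the sum of the images of the equivariant maps $\psi:W^{\otimes(k-a)}\to Y_{k-a}$ that distribute their arguments, in a prescribed way, as the linear factors of $g_1,\ldots,g_j$ and $h$. We may take the first argument of each $\psi$ to be a factor of $g_1$.

The images of the resulting maps $\varphi:W^{\otimes k}\to X_k$ span $X_k$. By (ii), each $\varphi$ is symmetric in its first $a+1$ arguments. Lemma~\ref{lem:rows} now shows that $X_k$ has at most $r+p-k$ rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Necessity is the case $p=0$ of Proposition~\ref{prop:bound}. For sufficiency, \eqref{eq:coproduct} gives $J_{n+n'}\subseteq J_n\otimes R_{n'}+R_n\otimes J_{n'}$, so $\C_{n+n'}$ surjects onto $\C_n\otimes\C_{n'}$. If $n\ge|\lambda|+\ell(\lambda)$, then $\C_n$ therefore surjects onto $\bigotimes_i\C_{\lambda_i+1}$. By \eqref{eq:catalan}, this contains $\bigotimes_i\Sym^{\lambda_i}W$, which contains $\Sch_\lambda W$.
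\end{proof}

\section{The range of the multiplicity formula is sharp}\label{sec:sharp}

Fix a partition $\lambda$ of $k\ge1$, and take $d\ge\ell(\lambda)$. Put $s=k-\lambda_1$ and $N=k+s=\cost(\lambda)$. Let $\fa=R_{N-1}*\m$ be the kernel of $R_N\to R_{N-1}$. We have an exact sequence of $\GL(W)$-modules
\begin{equation}\label{eq:exact}
\fa/\Q^+\fa\longrightarrow\C_N\longrightarrow\C_{N-1}\longrightarrow0.
\end{equation}
We will find a copy of $\Sch_\lambda W$ in the kernel of the first map.

\begin{lemma}\label{lem:survive}
Let $a_0,\ldots,a_s$ be positive integers with sum $k$. Then the subspace
\[
Z=1^{\otimes(k-1)}\otimes\Sym^{a_0}W\otimes\cdots\otimes\Sym^{a_s}W\subseteq\fa
\]
meets $\Q^+\fa$ only in $0$.
\end{lemma}

\begin{proof}
Regard $\Sym^iW=\m^i/\m^{i+1}$ as a trivial module, and write $g_{(i)}$ for the degree $i$ part of $g\in A$. The maps $f\otimes g\mapsto f(0)g$ and $f\otimes g\mapsto fg_{(i)}$ from $A*\m^i$ to $\m^i$ are $\Q$-linear, since each first projects one factor onto a trivial module and then applies an $A$-linear map. Their difference is a $\Q$-linear map $A*\m^i\to\m^{i+1}$. It sends $1\otimes g$ to $g$ when $g\in\m^{i+1}$.

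By composing these maps and then projecting $\m^a$ onto $\Sym^aW$, we obtain $\Q$-linear maps
\[
\pi_a:A^{*a}*A\to\Sym^aW,\qquad \pi'_a:A^{*(a-1)}*\m\to\Sym^aW.
\]
Both send $1\otimes\cdots\otimes1\otimes g$ to $g$ for $g\in\Sym^aW$.

Apply $\pi_{a_0}$ to the $k$th factor of $\fa$ together with the $a_0$ factors just before it, and move the resulting trivial factor to the front. Then apply $\pi_{a_1}$ to the factor originally in position $k+1$ together with the $a_1$ factors now just before it. Continue in this way, using $\pi'_{a_s}$ at the last step. Since $a_0+\cdots+a_s-1=k-1$, this uses up all the factors. We obtain a $\Q$-linear map from $\fa$ to the trivial module $\bigotimes_i\Sym^{a_i}W$, and it is injective on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The formula for $n\ge N$ is part of Proposition~\ref{prop:stable}, so consider $n=N-1$.

The module $\fa$ is filtered by the submodules $R_{N-1}*(y_1,\ldots,y_e)$. The subquotients are the modules $R(1^{N-1},e)$, shifted by the degree of $y_e$, which has cost at least $1$. By Proposition~\ref{prop:filtration} and Lemma~\ref{lem:ones}, we may apply Lemma~\ref{lem:free} to $\fa$. Together with Lemma~\ref{lem:schur}, it shows that the multiplicity of $\Sch_\lambda W$ in $\fa/\Q^+\fa$ is the coefficient of $s_\lambda$ in $(2-H)(H^N-H^{N-1})$. Also $m_\lambda(N)$ is the coefficient of $s_\lambda$ in $(2-H)H^N$. Hence
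\[
m_\lambda(N-1)=2s_\lambda(1^{N-1})-s_\lambda(1^N)+\kappa,
\]
where $\kappa$ is the multiplicity of $\Sch_\lambda W$ in the kernel of the first map of \eqref{eq:exact}.

Let $\tau\in W^{\otimes k}$ be the tensor product, over the columns of $\lambda$, of the antisymmetric tensors $y_1\wedge\cdots\wedge y_{\lambda'_i}$. It is a highest weight vector of weight $\lambda$. Extend $E_{s+1}$ linearly to $W^{\otimes k}$ and put
\[
\Delta=1^{\otimes(k-1)}\otimes E_{s+1}(\tau)\in R_N.
\]
Since $E_{s+1}(\tau)\in I(s+1,k-1)$, repeated use of \eqref{eq:shift} gives $\Delta\in J_N$.

By antisymmetry, a sequence $1\le i_1\le\cdots\le i_k\le s+1$ contributes to $E_{s+1}(\tau)$ only if it increases strictly within each column. This forces $s$ strict increases. So exactly one sequence contributes, and it takes all $s+1$ values. Thus $\Delta$ is a nonzero product of minors of the matrix $(x_{c,i})$, and it lies in a subspace $Z$ as in Lemma~\ref{lem:survive}. Its class in $\fa/\Q^+\fa$ is therefore a nonzero highest weight vector of weight $\lambda$ that maps to zero in $\C_N$. Hence $\kappa\ge1$.
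\end{proof}

\section{Two sets of variables and superspace}\label{sec:ABB}

\subsection{The Hilbert matrix}
We now take $d=2$ and return to Conjecture~\ref{conj:ABB}.

\begin{proof}[Proof of Theorem~\ref{thm:ABB}]
By Theorem~\ref{thm:support}, $\C_n$ vanishes in degrees at least $n$, and its only constituent in degree $n-1$ is $\Sym^{n-1}W$. By \eqref{eq:catalan}, this has multiplicity $\Cat_{n-1}$, which proves (1).

Let $e_n(a,b)$ be the coefficient of $q_1^aq_2^b$ in $2H^n-H^{n+1}$. This is the expression in (2), so (2) follows from Proposition~\ref{prop:stable}.

For (3), we allow $a$ and $b$ in either order and put $\delta_n(a,b)=g_n(a,b)-e_n(a,b)$ for $a+b\le n-1$. When $n=a+b+1$, we have
\[
e_n(a,b)=\binom{2a+b}{a}\binom{a+2b}{b}\,\frac{2-(a-1)(b-1)}{n^2}.
\]
This equals $\Cat_{n-1}$ if $\min(a,b)\le1$. It equals $9<\Cat_4$ if $a=b=2$, and it is at most $0$ for all other $a,b\ge2$. When $n\ge a+b+2$, multiplication by $H$ shows that $e_n$ satisfies the same recursion as $g_n$. Hence
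\[
\delta_n(a,b)=\sum_{a'\le a,\ b'\le b}\delta_{n-1}(a',b').
\]
By induction on $n$, we get $\delta_n(a,b)=0$ if $\min(a,b)\le1$, and $\delta_n(a,b)>0$ otherwise. Now (3) follows from (1) and (2), since $a+b\le n-1$ implies $a+2b\le n$ when $b\le1$.

Finally, $h_6(2,2)=2\cdot21^2-28^2=98$ and $\delta_6(2,2)=\delta_5(2,2)=14-9=5$.
\end{proof}

Parts (1) and (2) of Theorem~\ref{thm:ABB} determine $h_n(a,b)$ for all $n$ when $b\le2$. In particular they recover the case $b=1$ of \cite{Li17}. They also determine the whole Hilbert matrix for $n\le7$.

\begin{ex}
For $d=2$ we obtain
\[
\Hilb(\C_6)=1+5s_1+14s_2+9s_{11}+28s_3+28s_{21}+42s_4+42s_{31}+14s_{22}+42s_5.
\]
So $\dim\C_6=832$. Conjecture~\ref{conj:ABB} predicts $19$ for the coefficient of $s_{22}$, and hence $837$ for the dimension.
\end{ex}

\subsection{Superspace}
The definitions of Section~\ref{sec:background} apply, with the usual sign rule, when $W$ is a super vector space. If $W$ has one even basis vector $x$ and one odd basis vector $\theta$, then $R_n$ is \emph{superspace}. It is generated by commuting variables $x_1,\ldots,x_n$ and anticommuting variables $\theta_1,\ldots,\theta_n$.

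\begin{cor}\label{cor:super}
Let $q$ and $z$ record the degrees in the $x_i$ and the $\theta_i$. The quotient of superspace by the quasisymmetric elements without constant term has Hilbert series
\[
1+(q+z)\sum_{\substack{a\ge1,\ b\ge0\\ a+2b<n}}\frac{n-a-2b}{n+a}\binom{n+a}{a+b}\binom{a+b-1}{b}q^{a-1}z^b.
\]
\end{cor}

\begin{proof}
The argument for \eqref{eq:functor} is valid for super vector spaces, with the same modules $U_k$. By \cite{BR87}, for this $W$ and nonempty $\lambda$, the space $\Sch_\lambda W$ vanishes unless $\lambda$ is a hook $(a,1^b)$, in which case its Hilbert series is $(q+z)q^{a-1}z^b$.

For such a hook, $\cost(\lambda)=a+2b$ and $|\lambda|+\ell(\lambda)=a+2b+1$. So $m_\lambda(n)=0$ for $a+2b\ge n$ by Theorem~\ref{thm:support}. For $a+2b<n$, apply Theorem~\ref{thm:stable} with $s_\lambda(1^n)=\binom{n+a-1}{a+b}\binom{a+b-1}{b}$.
\end{proof}

Setting $z=0$ recovers the Hilbert series of \cite{ABB04}, and setting $q=0$ recovers that of \cite{BCSZ23}.

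\begin{remark}
Our two thresholds suggest a formula for the remaining multiplicities. Put $\beta(m,k)=\frac{m-k}{m+k}\binom{m+k}{k}$ for $m>k$, and $\beta(m,k)=0$ otherwise. We ask whether
\[
m_\lambda(n)=\sum_{P}\beta\big(n-\operatorname{des}(P),|\lambda|\big),
\]
where $P$ ranges over the standard Young tableaux of shape $\lambda$ and $\operatorname{des}(P)$ is the number of descents. The least and greatest values of $\operatorname{des}(P)$ are $\ell(\lambda)-1$ and $|\lambda|-\lambda_1$, so this formula is consistent with Theorems~\ref{thm:stable} and~\ref{thm:support}. We have not proved it between the two thresholds.
\end{remark}

\end{document}
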